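# Covering by translates of a small compact set: optimal cardinals and optimal size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elekes and Steprāns proved that $\operatorname{cof}(\mathcal N)$ translates of a compact nullset cover $\mathbb R$, and Máthé obtained such a set of Hausdorff dimension zero. We show that the compact set can be found inside any prescribed comeagre subset of any nondiscrete locally compact Polish group. We also replace $\operatorname{cof}(\mathcal N)$ by the optimal cardinal for this statement. This cardinal does not depend on the group, and it is consistently smaller than the bound given by the Laver property. We then determine exactly how many translates are needed for compact sets of less than full Hausdorff dimension: dimension zero costs no more than any other such dimension. Finally, we find the sharp trade-off between the Hausdorff size and the Minkowski size of the set.

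## 1. Introduction

For a nonempty subset $C$ of a group $G$, let $\operatorname{cov}(C)$ be the least number of left translates of $C$ that cover $G$. Let $\operatorname{cov}^*(c\mathcal N)$ be the minimum of $\operatorname{cov}(C)$ over compact nullsets $C\subseteq\mathbb R$. We write $\mathfrak c=2^{\aleph_0}$ and $\prod b=\prod_{j\in\omega}\{0,\dots,b(j)-1\}$.

### Previous results

- Darji and Keleti [DK] proved that $\operatorname{cov}(C)=\mathfrak c$ if $C\subseteq\mathbb R$ is compact and has packing dimension less than $1$.
- Elekes and Steprāns [ES] proved that $\operatorname{cov}(C)\le\operatorname{cof}(\mathcal N)$ for the Erdős–Kakutani compact nullset $C$. They also proved that every perfect set meets some translate of this set in uncountably many points.
- Elekes and Tóth [ET] and Abért [A] extended the covering theorem to a class of groups that includes all nondiscrete locally compact Polish groups.
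- Máthé [Ma], answering a question of Mauldin, constructed a compact $C\subseteq\mathbb R$ of Hausdorff dimension zero with $\operatorname{cov}(C)\le\operatorname{cof}(\mathcal N)$.

The cardinal has also been lowered. Let $\mathfrak l$ be the least $\kappa$ such that, for all $f,w:\omega\to\omega\setminus\{0\}$ tending to infinity, $\prod f$ is covered by $\kappa$ sets $\prod_kS(k)$ with $|S(k)|\le w(k)$. This is the slalom number associated with the Laver property, and $\mathfrak l\le\operatorname{cof}(\mathcal N)$; see [ET, §2]. A remark in [ET, §1], credited to the referee, says that $\mathfrak l$ can replace $\operatorname{cof}(\mathcal N)$ and that this is "most probably" not optimal either. Recently Cieślak [C] strengthened the Elekes–Steprāns bound, in the Cantor group, using the slalom invariant related to the Laver property.

### New results

A *block system* is a sequence $I=(I_k)_{k\in\omega}$ of pairwise disjoint nonempty finite subsets of $\omega$. For $s,x\in\omega^\omega$, say that $s$ *matches $x$ on $I$* if
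$$\forall k\ \exists j\in I_k\quad s(j)=x(j).$$
For $b:\omega\to\omega\setminus\{0\}$ tending to infinity, let $\mathfrak{bm}(b,I)$ be the least size of a family $\mathcal F\subseteq\omega^\omega$ such that each $x\in\prod b$ is matched on $I$ by a member of $\mathcal F$. Define the *block matching numbers*
$$\mathfrak{bm}(b)=\min_I\mathfrak{bm}(b,I),\qquad \mathfrak{bm}=\sup_b\mathfrak{bm}(b),\qquad \mathfrak{bm}_0=\mathfrak{bm}\big(j\mapsto2^{2^j}\big).$$
Related invariants, in which the blocks vary with $s$, occur in the study of meagre-additive sets [BJ, CMR]. Here one block system must serve the whole family. By Lemma 1 below,
$$\aleph_1\le\mathfrak{bm}_0\le\mathfrak{bm}\le\mathfrak l\le\operatorname{cof}(\mathcal N).$$

**Theorem A.** *Let $G$ be a nondiscrete locally compact Polish group.*

1. *Every comeagre $U\subseteq G$ contains a compact set $C$ with $\operatorname{cov}(C)\le\mathfrak{bm}$. Moreover, $C$ can be chosen so that every nonempty perfect subset of $G$ contains a Cantor set lying in one left translate of $C$.*
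2. *For every $\kappa<\mathfrak{bm}$, some comeagre $U\subseteq G$ contains no compact $C$ with $\operatorname{cov}(C)\le\kappa$.*

There are comeagre sets that are Haar null and null for any prescribed Hausdorff measure. Thus Theorem A contains the covering theorems of [ES] and [Ma] and, for Polish groups, those of [ET] and [A]. Its proof uses no structure theory. It also shows, for example, that $C\subseteq\mathbb R$ can consist of Liouville numbers.

Call a locally compact Polish group with a compatible right-invariant metric *$D$-regular*, where $D>0$, if multiplication is Lipschitz on compact sets and balls of small radius $r$ have right Haar measure comparable to $r^D$. Examples are $\mathbb R^n$, $\mathbb Q_p^n$, the Cantor group, and all second countable Lie groups of positive dimension with a (truncated) right-invariant Riemannian metric.

**Theorem B.** *Let $G$ be $D$-regular. Every nonempty compact $C\subseteq G$ with $\dim_HC<D$ has $\operatorname{cov}(C)\ge\mathfrak{bm}_0$. Equality holds for some compact $C$ with $\dim_HC=0$.*

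So $\mathfrak{bm}_0$ is the exact cardinal in Mauldin's problem. In particular, if $\kappa$ translates of a compact set of dimension less than $1$ cover $\mathbb R$, then so do $\kappa$ translates of a compact set of dimension $0$.

For $E\subseteq\mathbb R$, let $E_r$ be its closed $r$-neighbourhood and $|E_r|$ the Lebesgue measure of $E_r$. The next theorem shows that the new bounds are strict improvements.

**Theorem C.** *Assume CH, and let $0<\varepsilon_n\to0$. In some cardinal-preserving forcing extension,*
$$\mathfrak{bm}=\aleph_1<\aleph_2=\mathfrak l=\mathfrak c,$$
*and $\mathbb R$ is not a union of $\aleph_1$ sets $E$ each satisfying $|E_{2^{-n}}|\le\varepsilon_n$ for all large $n$.*

Since $\operatorname{cov}^*(c\mathcal N)\le\mathfrak{bm}_0$, this confirms the expectation expressed in [ET]. We may also take $\varepsilon_n=|C_{2^{-n}}|$ for any compact nullset $C$ given in advance, such as the set of [ES] or of [Ma]. In the resulting model that set needs $\mathfrak c$ translates, while the sets of Theorem A need only $\aleph_1<\mathfrak c$.

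A *gauge* is a nondecreasing function $(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$.

**Theorem D.** *Let $g,h$ be gauges such that, for small $r$, we have $h(r)\ge r$ and $\log g(r)/\log r$ is nondecreasing. Consider the nonempty compact sets $C\subseteq\mathbb R$ with*
$$\mathcal H^h(C)=0\quad\text{and}\quad |C_r|\le g(r)\text{ for all small }r.$$
*If for every $n$ there are arbitrarily small $r$ with $h(r)\le g(r)^n$, then some such $C$ has $\operatorname{cov}(C)\le\mathfrak l$. Otherwise every such $C$ has $\operatorname{cov}(C)=\mathfrak c$.*

For $h(r)=r$, this shows that the power decay in the Darji–Keleti theorem is the exact threshold. By Theorem C, $\mathfrak l$ cannot be replaced by $\mathfrak{bm}$ in Theorem D.

Elekes and Steprāns asked for the value of $\operatorname{cov}^*(c\mathcal N)$ and whether it depends on the group. Theorems A and B give the value, and prove independence of the group, for two stronger notions of smallness. We do not settle these questions for nullsets themselves.

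**Sources of the methods.** Lemma 4 adapts the argument of Galvin, Mycielski and Solovay [GMS]. Treating different points at different scales goes back at least to Davies, Marstrand and Taylor [DMT]. The diagonal trick below is standard from Bartoszyński's work; see [BJ, §2.4]. The forcing and its analysis follow the method of Goldstern and Shelah [GS]. The negative half of Theorem D extends the idea of [DK].

## 2. Block matching

We use the following observation repeatedly.

**Diagonal trick.** If $J$ is finite and $T$ is a set of at most $|J|$ functions on $J$, then one function $s$ on $J$ agrees somewhere with each member of $T$. Indeed, list the members of $T$ among $(t_j)_{j\in J}$ and put $s(j)=t_j(j)$.

Matching is preserved if we discard finitely many blocks. It is also preserved if we pass to a system in which each block contains an old block. Hence $\mathfrak{bm}(b)$ is attained by a partition of $\omega$ into consecutive intervals with $|I_k|\to\infty$. Also, $\mathfrak{bm}(b)\le\mathfrak{bm}(b')$ whenever $b\le b'$ eventually.

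**Lemma 1.** *We always have $\mathfrak{bm}(b,I)\ge\aleph_1$. If $|I_k|\to\infty$, then $\mathfrak{bm}(b,I)\le\mathfrak l$.*

*Proof.* Given $s_0,s_1,\dots$, choose $x(j)<b(j)$ outside $\{s_n(j):n<b(j)-1\}$. Then $x$ agrees with each $s_n$ only finitely often, so no $s_n$ matches it.

For the second claim, cover $\prod_k\big(\prod_{j\in I_k}b(j)\big)$ by $\mathfrak l$ sets $\prod_kS(k)$ with $|S(k)|\le|I_k|$. Apply the diagonal trick to each $S(k)$. ∎

The next lemma is the reason that the dimension does not matter in Theorem B.

**Lemma 2.** *If $b$ is nondecreasing, there is an increasing $f:\omega\to\omega$ with $f(i+1)-f(i)\to\infty$ and $\mathfrak{bm}(b\circ f)\le\mathfrak{bm}(b)$.*

*Proof.* Let $I$ and $\mathcal F$ witness $\mathfrak{bm}(b)$. Partition $\omega$ into consecutive intervals $I'_k$ such that $I'_k$ contains a block of $I$ and has length divisible by $b(k)$. Cut $I'_k$ into intervals of length $b(k)$. List all these pieces in order as $J_i=[f(i),f(i+1))$, and define $k(i)$ by $J_i\subseteq I'_{k(i)}$. Then $f(i+1)-f(i)=b(k(i))\to\infty$.

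For $s,t\in\mathcal F$ put
$$g_{s,t}(i)=s\big(f(i)+t(k(i))\big),$$
and let $I''_l=\{i:k(i)\in I_l\}$. We show that every $x\in\prod(b\circ f)$ is matched on $I''$ by some $g_{s,t}$.

Put $\tilde x(j)=x(i)$ for $j\in J_i$. Since $b$ is nondecreasing, $\tilde x\in\prod b$. Choose $s\in\mathcal F$ matching $\tilde x$ on $I$. For each $k$, the functions $s$ and $\tilde x$ agree somewhere in $I'_k$. So there are $i_k$ and $y(k)<b(k)$ with
$$k(i_k)=k,\qquad s\big(f(i_k)+y(k)\big)=x(i_k).$$
Now $y\in\prod b$, so some $t\in\mathcal F$ matches $y$ on $I$. For every $l$, pick $k\in I_l$ with $t(k)=y(k)$. Then $i_k\in I''_l$ and $g_{s,t}(i_k)=x(i_k)$. ∎

Call $b$ *doubly exponential* if it is nondecreasing and $\log b(j)\asymp\lambda^j$ as $j\to\infty$, for some $\lambda>1$.

**Corollary 3.** *Every doubly exponential $b$ has $\mathfrak{bm}(b)=\mathfrak{bm}_0$. There is also a function $c$ with $\mathfrak{bm}(c)=\mathfrak{bm}_0$ and $\log c(j+1)/\log c(j)\to\infty$.*

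*Proof.* Let $b,b'$ be doubly exponential, and let $c=b\circ f$ be given by Lemma 2. Then $\log c(j+1)/\log c(j)\to\infty$, so $c\ge b'$ eventually. Hence $\mathfrak{bm}(b')\le\mathfrak{bm}(c)\le\mathfrak{bm}(b)$. Interchanging $b$ and $b'$ gives equality. ∎

## 3. Proof of Theorem A

Fix a compatible right-invariant metric $d$ on $G$. Write $B(x,r)$ for closed balls, and $B(N,r)=\bigcup_{x\in N}B(x,r)$. Rescale $d$ so that $B(e,2)$ is compact, and put $K=B(e,1)$. By right invariance, $K=K^{-1}$ and $d(xy,e)\le d(x,e)+d(y,e)$.

**Lemma 4.** *Suppose that for each $j\in\omega$ we are given:*

- *a number $r_j>0$, where $r_0\le1/2$ and $r_{j+1}\le r_j/2$;*
- *a finite set $N_j$ with $B(e,2)\subseteq B(N_j,r_j)$;*
- *a cover of $K$ by nonempty sets $P_j^i\subseteq K$, $i<b(j)$, with $\operatorname{diam}(zP_j^i)\le r_{j+1}$ for all $z\in K$, where $b(j)\to\infty$.*

*Put $F_j=B(N_j,3r_{j+1})$. Then for each $s\in\prod b$ there is $z\in K$ with $zP_j^{s(j)}\subseteq F_j$ for all $j$. Consequently, for every block system $I$, the compact set*
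$$C(I)=B(e,2)\cap\bigcap_k\bigcup_{j\in I_k}F_j$$
*satisfies $\operatorname{cov}(C(I))\le\mathfrak{bm}(b,I)$.*

*Proof.* Pick $p_j\in P_j^{s(j)}$ and put $z_0=e$. Suppose that $d(z_j,e)\le\sum_{i<j}r_i$, so that $z_j\in K$ and $z_jp_j\in B(e,2)$. Choose $q_j\in N_j$ with $d(q_j,z_jp_j)\le r_j$, and put $z_{j+1}=q_jp_j^{-1}$. Right invariance gives $d(z_{j+1},z_j)\le r_j$, so the recursion continues.

The sequence $(z_j)$ converges to some $z\in K$, and $d(z,z_{j+1})\le2r_{j+1}$. For $x\in P_j^{s(j)}$,
$$d(zx,q_j)\le d(zx,z_{j+1}x)+d(z_{j+1}x,z_{j+1}p_j)\le3r_{j+1}.$$
This proves the first claim.

Let $\mathcal F$ witness $\mathfrak{bm}(b,I)$. Replacing out-of-range values by $0$, we may assume $\mathcal F\subseteq\prod b$. For each $s\in\mathcal F$ fix a point $z^s$ as above. Given $x\in K$, choose $\xi\in\prod b$ with $x\in P_j^{\xi(j)}$ for all $j$. If $s$ matches $\xi$ on $I$, then $z^sx\in C(I)$. So the sets $(z^s)^{-1}C(I)$ cover $K$. Countably many left translates of $K$ cover $G$. ∎

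Note that every point of $C(I)$ belongs to infinitely many $F_j$.

**Proof of A(1).** Let $U\supseteq\bigcap_jU_j$, where the $U_j$ are decreasing dense open sets. Put $r_0=1/2$. Given $r_j$, choose a finite $N_j\subseteq U_j$ with $B(e,2)\subseteq B(N_j,r_j)$. Then choose $r_{j+1}\le r_j/2$ so small that $F_j\subseteq U_j$.

Multiplication is uniformly continuous on $K\times K$. So there are finite covers $(P_j^i)_{i<b(j)}$ as in Lemma 4 by relatively open subsets of $K$. Repeating sets ensures that $b(j)\to\infty$. Choose $I$ attaining $\mathfrak{bm}(b)$ with $|I_k|\to\infty$. Then $C=C(I)\subseteq U$ and $\operatorname{cov}(C)\le\mathfrak{bm}(b)\le\mathfrak{bm}$.

Now let $P$ be a nonempty perfect set. After a left translation, we may assume that $P\cap K$ contains a Cantor set. Let $\delta_k$ be a common Lebesgue number for the covers indexed by $j\in I_k$. Build a Cantor set $Q\subseteq P\cap K$ by a binary scheme whose $2^n$ pieces of level $n$ have diameter less than $\delta_k$ for each of the finitely many $k$ with $|I_k|<2^{n+1}$.

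For each $k$, use the level $n$ with $2^n\le|I_k|<2^{n+1}$ to write $Q=\bigcup_{j\in I_k}Q_j$ with $\operatorname{diam}Q_j<\delta_k$. Choose $s(j)$ with $Q_j\subseteq P_j^{s(j)}$. Lemma 4 gives $z$ with $zQ\subseteq C$. ∎

**Proof of A(2).** Choose $b$ with $\mathfrak{bm}(b)>\kappa$. Since $G$ has no isolated points, there is a topological embedding $\pi:\prod b\to G$. For each $j$, the sets
$$Y_j^i=\pi(\{x:x(j)=i\}),\qquad i<b(j),$$
are compact and pairwise disjoint. Hence there is an open $V_j\ni e$ such that no left translate of $V_j$ meets two of them. Let $(q_j)$ be a dense sequence in $G$, and put
$$U=\bigcap_n\bigcup_{j\ge n}q_jV_j.$$
This is a dense $G_\delta$ set.

Let $C\subseteq U$ be compact. By compactness, there is an interval partition $I$ with $C\subseteq\bigcup_{j\in I_k}q_jV_j$ for all $k$. For $a\in G$, let $s_a(j)$ be the unique $i$ such that $aq_jV_j$ meets $Y_j^i$, or $0$ if there is none. If $\pi(x)\in aC$, then $s_a$ matches $x$ on $I$. Therefore $\operatorname{cov}(C)\ge\mathfrak{bm}(b,I)>\kappa$. ∎

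## 4. Proof of Theorem B

Let $\mu$ be right Haar measure, and rescale the metric as in §3. By comparing volumes, each compact set has an $r$-net of size $O(r^{-D})$ for $0<r\le1$. Implied constants in this section do not depend on $j$.

### A set of dimension zero

Take $c$ from Corollary 3. Put $r_{j+1}=c(j)^{-1/(2D)}$ for large $j$, and choose the initial terms so that $r_0\le1/2$ and $r_{j+1}\le r_j/2$ always hold.

In Lemma 4 we can take $|N_j|=O(r_j^{-D})$. Since multiplication is Lipschitz on $K\times K$, the $j$th cover needs only $O(r_{j+1}^{-D})=O(\sqrt{c(j)})$ sets. So we can take $b(j)=c(j)$ for large $j$. For a suitable $I$, we get $\operatorname{cov}(C(I))\le\mathfrak{bm}_0$.

Since $\log r_{j+1}/\log r_j\to\infty$, we have $\sum_j|N_j|\,r_{j+1}^s<\infty$ for every $s>0$. Every point of $C(I)$ lies in infinitely many $F_j$, so $\dim_HC(I)=0$.

### The lower bound

Let $C$ be compact with $\dim_HC<s<D$. Fix $\lambda>1$ with $\alpha:=D-\lambda s>0$, and now put $r_j=2^{-\lambda^j}$.

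**Step 1: covers at prescribed scales.** For every $n$, the set $C$ has a finite cover by balls with radii in $(0,r_n]$ whose $s$th powers sum to at most $1$. At most $r_{j+1}^{-s}=r_j^{-\lambda s}$ of these radii lie in $(r_{j+1},r_j]$. Enlarge those radii to $r_j$. Doing this recursively, we obtain an interval partition $I$ and finite sets $N_j$ with
$$|N_j|\le r_j^{-\lambda s},\qquad C\subseteq\bigcup_{j\in I_k}B(N_j,r_j)\quad\text{for all }k.\tag{1}$$

**Step 2: a random map from $\prod b$ into $K$.** Put $\gamma=\alpha/(2D)$ and $\rho_j=r_j^\gamma$. Fix integers $m\ge1$ and $w$ with $\gamma\lambda^m\ge1$ and $w>4D/\alpha$. Put
$$\beta=\frac{\alpha(\lambda-1)}{4\lambda^m},\qquad b(j)=\lfloor r_j^{-\beta}\rfloor.$$
Then
$$\rho_{j+m}\le r_j,\qquad \prod_{i<j+m}b(i)\le2^{\beta\lambda^{j+m}/(\lambda-1)}=r_j^{-\alpha/4}.\tag{2}$$

Choose $j_0$ such that $\rho_{j_0}\le1/2$ and $\rho_{j+1}\le\rho_j/2$ for $j\ge j_0$. For $j\ge j_0$ and $i<b(j)$, choose $u_{j,i}\in B(e,\rho_j)$ independently, according to normalised $\mu$. For $j<j_0$ put $u_{j,i}=e$. For $x\in\prod b$ define
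$$\pi_n(x)=u_{n-1,x(n-1)}\cdots u_{0,x(0)},\qquad \pi(x)=\lim_n\pi_n(x).$$
These points lie in $K$. For $j\ge j_0$, right invariance and (2) give $d(\pi(x),\pi_{j+m}(x))\le2r_j$.

Let $Z=CK$, a compact set. For $z\in Z$ put
$$S_z(j)=\{x(j):x\in\textstyle\prod b,\ z\pi(x)\in B(N_j,r_j)\}.$$

**Claim.** *Almost surely there is $j_1$ such that $|S_z(j)|<w$ for all $j\ge j_1$ and all $z\in Z$.*

*Proof.* Choose $L$ with $d(zy,z'y')\le L(d(z,z')+d(y,y'))$ on $Z\times K$. Let $Z_j\subseteq Z$ be an $r_j$-net of size $O(r_j^{-D})$. Put $E_j=B(N_j,(1+3L)r_j)$. By (1), $\mu(E_j)=O(r_j^\alpha)$ for large $j$.

Suppose that $j\ge j_0$ and $|S_z(j)|\ge w$ for some $z\in Z$. Then there are $z'\in Z_j$ and $\sigma_1,\dots,\sigma_w\in\prod_{i<j+m}b(i)$, with distinct values $\sigma_l(j)$, such that
$$z'\pi_{j+m}(\sigma_l)\in E_j\qquad(l=1,\dots,w).\tag{3}$$

Fix such a tuple $z',\sigma_1,\dots,\sigma_w$, and condition on all $u_{n,i}$ with $n\ne j$. The $l$th point in (3) has the form $g_l\,u_{j,\sigma_l(j)}\,g'_l$, where $g_l\in ZK$ and $g'_l$ are now fixed. The $w$ events in (3) are therefore conditionally independent. Since $\mu$ is right invariant and the modular function and its reciprocal are bounded on $ZK$, each has conditional probability
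$$O\big(\mu(E_j)/\rho_j^D\big)=O(r_j^{\alpha/2}).$$
By (2), the probability that (3) holds for some tuple is
$$O\big(r_j^{-D}\,r_j^{-w\alpha/4}\,r_j^{w\alpha/2}\big)=O\big(r_j^{w\alpha/4-D}\big).$$
This is summable, so the Borel–Cantelli lemma proves the claim. ∎

Fix an outcome as in the claim, and discard the blocks of $I$ that meet $[0,j_1)$.

**Step 3: from translates to matching functions.** Suppose that $AC=G$. For each $x\in\prod b$ there is $z\in A^{-1}$ with $z\pi(x)\in C$, and necessarily $z\in Z$. By (1),
$$\forall k\ \exists j\in I_k\quad x(j)\in S_z(j).\tag{4}$$

Let $J_j=[jw,(j+1)w)$, and put $b'(n)=\lfloor b(j)^{1/w}\rfloor$ for $n\in J_j$. Then $b'$ is doubly exponential. For each $j$, fix an injection $\iota_j:\prod_{n\in J_j}b'(n)\to b(j)$. For $z\in Z$, the diagonal trick gives a function $s_z$ that agrees somewhere on $J_j$ with every member of $\iota_j^{-1}(S_z(j))$, for all $j\ge j_1$.

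Given $y\in\prod b'$, apply (4) to $x(j)=\iota_j(y\restriction J_j)$. For the resulting $z\in A^{-1}\cap Z$, the function $s_z$ matches $y$ on the blocks $\bigcup_{j\in I_k}J_j$. Hence $|A|\ge\mathfrak{bm}(b')=\mathfrak{bm}_0$ by Corollary 3. This proves Theorem B. ∎

## 5. Proof of Theorem C

Increasing $\varepsilon_n$ if necessary, assume that $\varepsilon_n\ge n2^{-n}$. We define $0=n_0<n_1<\cdots$ recursively. Given $n_l$, put
$$M_l=2^{n_l},\qquad R_l=2M_l^{M_l},$$
and choose $n_{l+1}$ with $\varepsilon_{n_{l+1}}M_lR_l^l\le1$. Put
$$X_l=2^{[n_l,n_{l+1})},\qquad w_l=\varepsilon_{n_{l+1}}2^{n_{l+1}},$$
and for nonempty $A\subseteq X_l$ let $\|A\|_l=\log_{R_l}(|A|/w_l)$. Then $\prod_{i<l}|X_i|=M_l$, $\|X_l\|_l\ge l$, and $1\le w_l\to\infty$.

A *condition* $p\in\mathbb P$ assigns a nonempty set $p(\alpha,l)\subseteq X_l$ to each *place* $(\alpha,l)\in\omega_2\times\omega$, subject to two requirements:

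- $\limsup_l\|p(\alpha,l)\|_l=\infty$ for every $\alpha$;
- the support $\{\alpha:\exists l\ p(\alpha,l)\ne X_l\}$ is countable.

Conditions are ordered by pointwise inclusion. By CH and the $\Delta$-system lemma, $\mathbb P$ has the $\aleph_2$-chain condition. It adds generic sequences $y_\alpha\in\prod_lX_l$ for $\alpha<\omega_2$.

**Lemma 5.** *Let $p\in\mathbb P$, let $\tau_i$ $(i\in\omega)$ be names for ordinals, and let $H\in\omega^\omega$. There are $q\le p$ and places $(\alpha_i,l_i)$ with $l_{i+1}>\max(l_i,H(l_i))$ that have the following property. Put $A_i=q(\alpha_i,l_i)$. For $\sigma\in\prod_{n<i}A_n$, let $q^\sigma$ be obtained from $q$ by putting $\{\sigma(n)\}$ at the place $(\alpha_n,l_n)$ for each $n<i$. Then $q^\sigma$ decides $\tau_i$.*

*Proof.* We build $p=p_0\ge p_1\ge\cdots$ with $p_i(\alpha_n,l_n)=A_n$ for $n<i$.

At stage $i$, go through the finitely many $\sigma\in\prod_{n<i}A_n$. For each one, put the singletons $\{\sigma(n)\}$ into the current condition, strengthen it to decide $\tau_i$, and then restore the sets $A_n$ at those places. Call the final result $p_{i+1}$.

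Choose $\alpha_i$ by bookkeeping, so that every member of the support of any $p_n$ is chosen infinitely often. Choose $l_i$ as large as required and such that $A_i=p_{i+1}(\alpha_i,l_i)$ has norm at least $i$.

Let $q$ be the pointwise intersection of the $p_i$. Its values are nonempty, being intersections of decreasing sequences of nonempty finite sets. Its support is countable, and the sets $A_i$ witness the limsup requirement on the support. So $q$ is as required. ∎

By Lemma 5, every countable set of ordinals in the extension is contained in a countable set from the ground model $V$. Thus $\aleph_1$, and hence every cardinal, is preserved. The lemma also shows that every new element of $\omega^\omega$ is bounded by one from $V$.

Apply the lemma to $\tau_i=\dot x(i)$, where $\dot x$ names an element of $\omega^\omega$. We obtain a continuous $\Psi:\prod_iA_i\to\omega^\omega$ in $V$ with
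$$q\Vdash\dot x=\Psi\big((\dot y_{\alpha_i}(l_i))_{i\in\omega}\big).\tag{5}$$
In $V$ there are only $\aleph_2^{\aleph_0}=\aleph_2$ choices of the places and of $\Psi$. So $\mathfrak c\le\aleph_2$ in the extension.

### The large cardinal invariants

In the extension, consider $\aleph_1$ sequences $S$ with $S(l)\subseteq X_l$ and $|S(l)|\le w_l$ for all $l$. By the chain condition, all of them have names involving only coordinates in some $\Gamma\in V$ of size $\aleph_1$. Fix $\alpha\notin\Gamma$.

Given a condition $p$ and such a name $\dot S$, there are arbitrarily large $l$ with $|p(\alpha,l)|>w_l$. For such an $l$, strengthen $p$ on $\Gamma$ to decide $\dot S(l)$, and then shrink $p(\alpha,l)$ to avoid the decided set. By density, each of the given sequences $S$ satisfies
$$y_\alpha(l)\notin S(l)\quad\text{for infinitely many }l.\tag{6}$$
In particular, $\mathfrak l=\mathfrak c=\aleph_2$.

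Identify $y\in\prod_lX_l$ with a binary sequence, and let $\varphi(y)\in[0,1]$ be the number with those binary digits. For $E\subseteq\mathbb R$, put $S_E(l)=\{y(l):\varphi(y)\in E\}$. If $|E_{2^{-n}}|\le\varepsilon_n$, then at most $\varepsilon_n2^n$ closed dyadic intervals of length $2^{-n}$ meet $E$. So a set $E$ as in the theorem has $|S_E(l)|\le w_l$ for all large $l$. Finitely many values of $S_E$ do not affect (6). Hence any $\aleph_1$ such sets miss some point $\varphi(y_\alpha)$.

### The value of $\mathfrak{bm}$

Since new functions are bounded by old ones, it suffices to show $\mathfrak{bm}(b)=\aleph_1$ for $b\in V$ with $b\ge2$. Work in $V$.

Let $m(l)$ be the largest $m$ with $\prod_{j<m}b(j)\le M_l$. This function is nondecreasing and unbounded. For $a\in\omega$, let $\Phi(a)=M_l$, where $l$ is least with $m(l)>a$. Define
$$a_0=0,\qquad a_{n+1}=a_n+\Phi(a_n),\qquad J_n=[a_n,a_{n+1}),\qquad I_k=J_{2k}\cup J_{2k+1}.$$
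We show that every element of $\prod b$ in the extension is matched on $I$ by a function from $V$. By CH, this suffices.

Let $p\Vdash\dot x\in\prod b$. Take $q\le p$ and $\Psi:\prod_iA_i\to\prod b$ as in (5). Choose $H$ in Lemma 5 so that the numbers $m_i=m(l_i)$ lie in distinct blocks of $I$.

**Claim.** *There are $A'_i\subseteq A_i$ with $|A'_i|\ge|A_i|/R_{l_i}$ such that, for $\sigma\in\prod_nA'_n$ and every $i$, the restriction $\Psi(\sigma)\restriction m_i$ depends only on $\sigma\restriction i$.*

*Proof.* Fix $\sigma^*\in\prod_nA_n$. For $\sigma\in\prod_{n<N}A_n$, let $\Psi_N(\sigma)$ be the value of $\Psi$ at the sequence that begins with $\sigma$ and agrees with $\sigma^*$ from $N$ on.

We choose $A_i^N\subseteq A_i$ for $i=N-1,\dots,0$. The inductive hypothesis at step $i$ is that, on
$$\prod_{n\le i}A_n\times\prod_{i<n<N}A_n^N,$$
the value $\Psi_N(\sigma)\restriction m_{i+1}$ depends only on $\sigma\restriction(i+1)$. This is trivial for $i=N-1$.

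Under this hypothesis, each $a\in A_i$ determines a function
$$\prod_{n<i}A_n\longrightarrow\prod_{j<m_i}b(j),$$
which sends $\sigma\restriction i$ to $\Psi_N(\sigma)\restriction m_i$ when $\sigma(i)=a$. The domain and the codomain each have at most $M_{l_i}$ elements, so there are fewer than $R_{l_i}$ such functions. Let $A_i^N$ be a largest set of elements $a$ giving the same function. It has size at least $|A_i|/R_{l_i}$. With $\sigma(i)$ restricted to it, $\Psi_N(\sigma)\restriction m_i$ depends only on $\sigma\restriction i$, which is the next inductive hypothesis.

Pass to a subsequence of the integers $N$ along which each $A_i^N$ is eventually constant, with value $A'_i$. Suppose that $\sigma,\sigma'\in\prod_nA'_n$ agree below $i$. By uniform continuity, $\Psi(\cdot)\restriction m_i$ depends only on the first $N_0$ coordinates, for some $N_0\ge i$. Choose $N>N_0$ with $A_n^N=A'_n$ for all $n<N_0$. Extending $\sigma\restriction N_0$ and $\sigma'\restriction N_0$ within $\prod_{n<N}A_n^N$ shows that $\Psi(\sigma)\restriction m_i=\Psi(\sigma')\restriction m_i$. ∎

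Replace each $A_i$ in $q$ by $A'_i$. Norms drop by at most $1$, so this gives a condition $q'\le q$.

For each $k$, at least one of $J_{2k},J_{2k+1}$ contains no $m_i$. Write it as $J=[a,a+\Phi(a))$, and let $i$ be least with $m_i\ge a$. Then $m_i\ge a+\Phi(a)$, while $m(l_n)<a$ for $n<i$. By the claim, the number of restrictions $\Psi(\sigma)\restriction J$ with $\sigma\in\prod_nA'_n$ is at most
$$\prod_{n<i}|X_{l_n}|\le\Phi(a)=|J|.$$
Apply the diagonal trick on each of these intervals. We obtain $s\in V$ such that $q'$ forces $s$ to match $\dot x$ on $I$. By density, $\mathfrak{bm}(b,I)=\aleph_1$ in the extension. This proves Theorem C. ∎

## 6. Proof of Theorem D

### The negative case

Suppose that, for some $n$, we have $g(r)^n\le h(r)$ for all small $r$. Let $C$ be as in the theorem, and consider the compact set
$$T=\bigcup_{x\in C}(C-x)^n\subseteq\mathbb R^n.$$
Cover $C$ by intervals of small positive lengths $\rho_l$, and pick a point $x_l$ in the $l$th interval. Then $T\subseteq\bigcup_l(C_{\rho_l}-x_l)^n$. So the measure of $T$ is at most
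$$\sum_lg(\rho_l)^n\le\sum_lh(\rho_l).$$
The last sum can be made arbitrarily small, so $T$ is null.

Points $x_0,\dots,x_n$ lie in one translate of $C$ exactly when $(x_i-x_0)_{i=1}^n\in T$. Such tuples therefore form a closed nowhere dense subset of $\mathbb R^{n+1}$. Mycielski's theorem [My] states that, for any meagre subset of $\mathbb R^{n+1}$, there is a Cantor set none of whose tuples of distinct points belongs to that subset. So some Cantor set meets every translate of $C$ in at most $n$ points. Hence $\operatorname{cov}(C)=\mathfrak c$.

### The positive case

Put $u(t)=-\log_2g(2^{-t})$ and $v(t)=-\log_2h(2^{-t})$. Both functions are nondecreasing and tend to infinity. We consider only $t\ge1$ so large that $u(t)>0$, $v(t)\le t$, and $u(t)/t$ is nonincreasing. The hypothesis says that $\limsup_{t\to\infty}v(t)/u(t)=\infty$.

Choose $T_0<T_1<\cdots$ such that, with $S_w=v(T_w)/2\le T_w/2$,
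$$u(T_w)\le4^{-2w-2}S_w\quad(w\ge0),\qquad S_w\ge4^wT_{w-1}\quad(w\ge1).\tag{7}$$
For $w\ge1$ it follows that
$$u(t)\le4^{-2w}\,t/2\qquad\text{for }t\ge T_{w-1}.\tag{8}$$

We build a sequence $t_0=T_0<t_1<\cdots$ in stages $w=1,2,\dots$. Stage $w$ first goes from $T_{w-1}$ to $S_w$ by a geometric progression with ratio in $[2,4]$, whose number of steps is a positive multiple of $w$. This is possible because $\log_2(S_w/T_{w-1})\ge2w$: take the largest multiple of $w$ not exceeding this logarithm. The stage then makes one *special* step from $S_w$ to $T_w$.

Give the step from $t_j$ to $t_{j+1}$ the index $j$. Divide the nonspecial indices of stage $w$ into intervals of length $w$, called *ordinary blocks*. Group the special indices of all stages into blocks of sizes $1,2,3,\dots$. Together these form a block system $I$ with $|I_k|\to\infty$.

Put $r_j=2^{-t_j}$, so that $r_{j+1}\le r_j^2$, and put $N_j=r_j\mathbb Z\cap[-3,3]$. By Lemmas 4 and 1, the set $C=C(I)$ has $\operatorname{cov}(C)\le\mathfrak l$.

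**Hausdorff measure.** If $j$ is the special index of stage $w$, then $F_j$ is covered by $O(2^{S_w})$ intervals of length $2^{-T_w}$. The corresponding sum of values of $h$ is
$$O(2^{S_w-v(T_w)})=O(2^{-S_w}),$$
which is summable in $w$. Every point of $C$ lies in $F_j$ for infinitely many special $j$. Therefore $\mathcal H^h(C)=0$.

**Neighbourhoods.** Let $r=2^{-t}$ be small. Let $[i,i+w)$ be the last ordinary block with $t_{i+w}\le t$; it belongs to stage $w$. Since $C\subseteq\bigcup_{i\le j<i+w}F_j$ and $r\le r_{j+1}$ for these $j$,
$$|C_r|\le\sum_{i\le j<i+w}8r_{j+1}|N_j|=O\Big(\sum_{j\ge i}r_j\Big)=O(2^{-t_i}),$$
with absolute implied constants.

If the next ordinary block is also in stage $w$, then $T_{w-1}\le t<4^{2w}t_i$, and (8) gives $u(t)\le t_i/2$.

Otherwise $t_i\ge4^{-w}S_w$ and $t<4^{w+1}T_w$. Then (7) gives
$$u(t)\le u(4^{w+1}T_w)\le4^{w+1}u(T_w)\le4^{-w-1}S_w\le t_i/2.$$

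In both cases $|C_r|=O(2^{-2u(t)})=O(g(r)^2)$. Thus $|C_r|\le g(r)$ for all small $r$. ∎
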